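# A short proof of the Feng–Niazadeh–Saberi theorem on online assortment of reusable resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Niazadeh and Saberi gave a polynomial-time policy for Bayesian online assortment of reusable resources. It earns a $1-\min\{\tfrac12,\,O(\sqrt{\log c_{\min}/c_{\min}})\}$ fraction of the expected-LP benchmark. We prove their theorem, with its exact constant and in its full generality, in about a page. The proof uses no dynamic program, factor-revealing LP, coupling or recursive sub-assortment sampling. It also gives the guarantee separately for every product, period and customer type. A supplement shows that a single rule covers both inventory regimes, with a slightly better ratio.

## 1. The theorem

We use the model of Feng, Niazadeh and Saberi [FNS]. Product $i\in[n]$ has $c_i\ge1$ units, and $c_{\min}=\min_i c_i$. In each period $t=1,\dots,T$ one customer arrives. Her type $z_t$ is drawn independently from a known distribution $F_t$ with finite support $Z_t$. The platform sees the type and offers an assortment $S\in\mathcal S\subseteq 2^{[n]}$ of products that are in stock.

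A customer of type $z$ rents product $i$ with probability $\phi^z_i(S)$, which is zero for $i\notin S$. She pays $r_i^z$ and keeps the unit for a freshly drawn duration $d$, where $\Pr[d>k]=\bar G_i^z(k)$. The unit is available again in period $t+d$. The platform need not learn $d$ before then.

The assumptions are those of [FNS].

- **(A1)** $\mathcal S$ is closed under taking subsets.
- **(A2)** $\phi_i^z(S')\ge\phi_i^z(S)$ whenever $i\in S'\subseteq S\in\mathcal S$.
- **(A3)** Given $z$ and $w\in\mathbb R^n_{\ge0}$, an oracle returns a set $S\in\mathcal S$ maximizing $w\cdot\phi^z(S)$.

The data are rational, and $\phi^z(S)$ can be evaluated. "Polynomial" means polynomial in $n$, $T$, $\sum_t|Z_t|$ and the bit length of the numbers.

Let $P^z=\operatorname{conv}\{\phi^z(S):S\in\mathcal S\}\subseteq\mathbb R^n$. The **expected LP** chooses vectors $x^{t,z}\in P^z$ to maximize $\sum_{t,z}F_t(z)\,r^z\cdot x^{t,z}$, subject to

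$$
\sum_{t\le s}q^i_{ts}\le c_i\quad\text{for all } i,s,
\qquad\text{where}\quad
q^i_{ts}=\sum_z F_t(z)\,\bar G_i^z(s-t)\,x_i^{t,z}. \tag{1}
$$

This is the LP of [FNS], written in the variables $x^{t,z}=\sum_S y_{S,t,z}\,\phi^z(S)$. Its value $\mathrm{LP}$ bounds the expected revenue of every policy, even one that knows all types in advance. Indeed, if a policy offers $S_t$, put $x^{t,z}=\mathbb E[\phi^z(S_t)\mid z_t=z]$. The objective is then its expected revenue, and the left side of (1) is the expected number of units of $i$ in use in period $s$.

Define

$$
\alpha(c)=\max\Big\{\frac12,\ \max_{0\le\gamma\le1}\,(1-\gamma)\big(1-e^{-c\gamma^2/(2-\gamma)}\big)\Big\}.
$$

This is exactly the ratio $1-\min\{\frac12,\varepsilon^*(c)\}$ of [FNS]. It is nondecreasing in $c$, and $\gamma=\sqrt{(\ln c)/c}$ shows that $\alpha(c)=1-O(\sqrt{\log c/c})$.

**Theorem 1.**

**(i)** (The main result of [FNS].) There is a polynomial-time online policy with expected revenue at least $\alpha(c_{\min})\cdot\mathrm{LP}$.

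**(ii)** For every feasible rational solution $x$ of the LP, there is a polynomial-time online policy such that, for all $i,t,z$,

$$
\alpha(c_i)\,x_i^{t,z}\ \le\ \Pr[\text{customer } t \text{ rents } i\mid z_t=z]\ \le\ x_i^{t,z}.
$$

## 2. Previous work and what is new

Rusmevichientong, Sumida and Topaloglu [RST] obtained half of the optimal online revenue by approximate dynamic programming. Baek and Ma [BM] developed related policies for networks of reusable resources. Dickerson, Sankararaman, Srinivasan and Xu [DSSX] obtained $\frac12-\epsilon$ of the LP for matching with reusable single units. Theorem 1(i) is due to [FNS], and theirs is the only proof of it that I know.

Sharper rates are known in other settings. Without reuse, the ratio $1-1/\sqrt{c+3}$ is achievable [A, FNS]. Aminian, Niazadeh and Nuti [ANN1] obtain $1-\sqrt{2/(\pi c)}+O(1/c)$ with reuse, for time-homogeneous Poisson arrivals and long-run average reward. That model does not include the time-varying arrivals of Theorem 1. I have not been able to consult their further manuscript [ANN2], which may improve the rate here. I make no claim to the best known ratio.

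The contribution of this paper is the proof, which replaces each main step of [FNS].

| Step | In [FNS] | Here |
|---|---|---|
| Controlling substitution | A recursive sampling procedure, verified by induction | The same inequality (2) that makes the LP solvable |
| The ratio $\frac12$ | An optimistic dynamic program, induction over inventory states, a factor-revealing LP and a dual solution | One formula and linearity of expectation |
| Large inventories | A coupling with an uncapacitated system, then a Chernoff bound | One exponential moment, computed in the real system |

The $\frac12$ analysis of [FNS] compares only the total revenue of each product, so it does not give part (ii). Section 5 gives a further strengthening, which is not needed for Theorem 1.

Several ideas are borrowed.

- Scaling acceptance probabilities so that every request is served at the same rate is the attenuation idea of [A] and [DSSX]. For $c=1$, Rule A below is the rule of [DSSX], who estimate its normalizing constant by simulation. We make the rule linear in the free stock, which gives this constant in closed form for every $c$.
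- Rule B is the random discarding of [HKS] and [FNS]. Our analysis of it is the textbook proof of the Chernoff bound, applied conditionally.
- That rental probabilities can be lowered at will was shown constructively in [FNS] and, independently, by Goyal, Iyengar and Udwani [GIU]. Our proof of it is different.

We cite one result, and only for the running time. It is the ellipsoid method, on which [FNS] also rely.

**Fact** ([GLS], Theorems 6.4.9 and 6.5.11). For rational polytopes with a given bound on the bit length of their vertices or of their defining inequalities, linear optimization and separation reduce to each other in polynomial time. Given an oracle for either problem, one can write any rational point of the polytope as a convex combination of vertices in polynomial time.

## 3. Proof of Theorem 1

### 3.1 Rental probabilities can be lowered at will

**Lemma 2.** Fix a type, and write $P=P^z$ and $\phi=\phi^z$.

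- **(a)** One oracle call maximizes any linear function over $P$.
- **(b)** If $0\le p\le x$ and $x\in P$, then $p\in P$.
- **(c)** Every vertex $v$ of $P$ satisfies $\operatorname{supp}v\in\mathcal S$ and $\phi(\operatorname{supp}v)=v$.

*Proof.* Given $w\in\mathbb R^n$, let $S$ be the oracle's answer for the positive part $w^+$, and let $S'=\{i\in S:w_i>0\}$. Then $S'\in\mathcal S$ by (A1). Whenever $0\le p\le x\in P$,

$$
w\cdot p\ \le\ w^+\!\cdot x\ \le\ w^+\!\cdot\phi(S)\ \le\ w\cdot\phi(S'), \tag{2}
$$

where the last step is (A2). Taking $p=x$ gives (a). Since $w$ is arbitrary, (2) also says that no hyperplane strictly separates $p$ from $P$, which gives (b).

For (c), write $v=\phi(S)$ with $S\in\mathcal S$. Then $\operatorname{supp}v\subseteq S$, so $\operatorname{supp}v\in\mathcal S$. The vector $u=\phi(\operatorname{supp}v)-v$ is nonnegative by (A2) and vanishes outside $\operatorname{supp}v$. For small $\eta>0$, we have $v+\eta u\in P$ by convexity and $v-\eta u\in P$ by (b). Since $v$ is a vertex, $u=0$. ∎

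By (a) and the Fact, we can separate over each $P^z$. Since (1) adds only $nT$ explicit constraints, we can solve the LP in polynomial time.

We can also **implement** any rational $p\in P^z$ in polynomial time: draw a random vertex with mean $p$ and offer its support. By (c), each product $i$ is rented with probability exactly $p_i$. Products with $p_i=0$ are never offered.

### 3.2 The policy

Fix a feasible $x$. Let $N_{it}$ be the number of units of $i$ that are out when customer $t$ arrives. Below we choose a scale factor $a_{it}\in[0,1]$ as a function of $N_{it}$, with $a_{it}=0$ when $N_{it}=c_i$.

> **Policy.** On seeing type $z$ in period $t$, implement the vector $(a_{it}\,x_i^{t,z})_{i\in[n]}$.

This vector lies in $P^z$ by (b), and out-of-stock products are never offered.

Fix a product and drop the index $i$. Put $\ell_s=\sum_{t<s}q_{ts}$, so that $\ell_s\le c$ by (1). For $t<s$, let $I_{ts}$ indicate that customer $t$ rents the product and still holds it in period $s$. Then $N_s=\sum_{t<s}I_{ts}$.

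Let $\mathcal F_t$ record everything that happened before period $t$, including the full durations of all rentals already begun. It determines $a_t$ and every $I_{t's}$ with $t'<t$. The type of customer $t$ is independent of $\mathcal F_t$, and her duration is freshly drawn. Hence

$$
\Pr[\,t\text{ rents the product}\mid z_t=z\,]=\mathbb E[a_t]\,x^{t,z},
\qquad
\mathbb E[I_{ts}\mid\mathcal F_t]=a_t\,q_{ts}. \tag{3}
$$

These identities hold whatever factors the other products use. For part (ii), it therefore suffices to achieve $\mathbb E[a_s]\ge\alpha(c)$ for all $s$.

### 3.3 The scale factors

**Rule A.** Take

$$
a_s=\frac{c-N_s}{2c-\ell_s}.
$$

This lies in $[0,1]$ because $\ell_s\le c$. If $\mathbb E[a_t]=\frac12$ for all $t<s$, then (3) gives $\mathbb E[N_s]=\ell_s/2$, and so

$$
\mathbb E[a_s]=\frac{c-\ell_s/2}{2c-\ell_s}=\frac12 .
$$

By induction, $\mathbb E[a_s]=\frac12$ for all $s$.

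**Rule B.** For a fixed $\gamma\in[0,1)$, take

$$
a_s=(1-\gamma)\,\mathbf 1\{N_s<c\}.
$$

Put $\theta=1/(1-\gamma)$. Since $a_t\le1-\gamma$, (3) gives

$$
\mathbb E[\theta^{I_{ts}}\mid\mathcal F_t]=1+(\theta-1)\,a_tq_{ts}\le1+\gamma q_{ts}. \tag{4}
$$

Apply Markov's inequality, and then (4) for $t=s-1,\dots,1$ in turn:

$$
\Pr[N_s=c]\ \le\ \theta^{-c}\,\mathbb E[\theta^{N_s}]\ \le\ (1-\gamma)^c\prod_{t<s}(1+\gamma q_{ts})\ \le\ \big((1-\gamma)e^\gamma\big)^c. \tag{5}
$$

Moreover,

$$
-\ln\big((1-\gamma)e^\gamma\big)=\sum_{k\ge2}\frac{\gamma^k}{k}\ \ge\ \sum_{k\ge2}\frac{\gamma^k}{2^{k-1}}=\frac{\gamma^2}{2-\gamma}. \tag{6}
$$

Therefore $\mathbb E[a_s]\ge(1-\gamma)\big(1-e^{-c\gamma^2/(2-\gamma)}\big)$.

**Conclusion.** Give product $i$ Rule A if $\alpha(c_i)=\frac12$. Otherwise give it Rule B, with the $\gamma$ that attains $\alpha(c_i)$. This proves (ii).

For (i), compute an optimal $x$ and set to zero any coordinate whose fee is negative. By (b), the solution stays feasible and optimal. Multiply (ii) by $F_t(z)\,r_i^z$, sum over $i,t,z$, and use $\alpha(c_i)\ge\alpha(c_{\min})$. ∎

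## 4. Two remarks on implementation

**A rational $\gamma$ suffices.** Like [FNS], we treated the maximizing $\gamma$ as a given real number. Exact rational arithmetic loses nothing.

If $c\ge T$, the product never runs out, so take $a_s=1$. Otherwise, try every multiple $\gamma$ of $1/(24c)$ in $[0,\frac12]$. For each, compute the rational lower bound on $\min_s\mathbb E[a_s]$ given by the product expression in (5). Use the best $\gamma$, or Rule A if no bound exceeds $\frac12$.

To check this, suppose that $\alpha(c)>\frac12$ is attained at $\gamma_*$. Then $\gamma_*<\frac12$ and $c\gamma_*^2>(2-\gamma_*)\ln2>1$. Round $\gamma_*$ down to the grid, which does not decrease the factor $1-\gamma$. The left side of (6) has derivative $\gamma/(1-\gamma)\le2\gamma_*$ on $[0,\gamma_*]$, so it falls by at most $\gamma_*/(12c)\le\gamma_*^3/12$. This is covered by the slack in the $k=3$ term of (6) at $\gamma_*$.

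**The ellipsoid method is not needed online.** One can decompose each $x^{t,z}$ in advance and then use the following procedure, which is essentially the probability matching of [GIU].

Draw $S$ with $\mathbb E[\phi(S)]=x^{t,z}$, and give each $i\in S$ the quota $a_{it}\phi_i(S)$. Run a clock $\tau$ from $0$ to $1$. Let $S_\tau\subseteq S$ be the set of products whose quota is not yet filled, and let each $i\in S_\tau$ fill its quota at rate $\phi_i(S_\tau)\ge\phi_i(S)$. All quotas are filled by time $1$, so

$$
\int_0^1\phi_i(S_\tau)\,d\tau=a_{it}\,\phi_i(S).
$$

Offer $S_\tau$ for a uniformly random $\tau$. The set $S_\tau$ changes at most $n$ times and never contains a product with $a_{it}=0$.

## 5. Supplement: one rule for both regimes

The two terms of $\alpha(c)$ both follow from a single bound. It is attained by running Rule B only in a set of periods chosen in advance. The choice uses a backward recursion in the spirit of [RST] and of the local-ratio method [BBFNS].

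Keep the notation of Section 3. Let $R_t=\sum_zF_t(z)\,r^z x^{t,z}\ge0$ be the LP revenue of the fixed product in period $t$.

**Theorem 3.** Let $\gamma\in[0,1)$ be rational, and put $\delta=((1-\gamma)e^\gamma)^c$. One can compute in polynomial time a set $U\subseteq[T]$ such that the rule $a_t=(1-\gamma)\mathbf 1\{t\in U,\ N_t<c\}$ earns from the product an expected revenue of at least

$$
\frac{1-\gamma}{1+\delta}\sum_tR_t .
$$

At $\gamma=0$ the ratio is $\frac12$. For every $\gamma$ it exceeds $(1-\gamma)(1-\delta)$. By (6) and continuity, a suitable $\gamma$ therefore gives strictly more than $\alpha(c)$ whenever $\alpha(c)>\frac12$.

*Proof.* Let $h(m)=\sum_{j=0}^{m-1}\theta^j$. For $t<s$, define

$$
k_{ts}=\frac{(1-\gamma)\,q_{ts}}{h(c)}\prod_{t<u<s}(1+\gamma q_{us}).
$$

We first show that $\sum_{t<s}k_{ts}\le\delta$. For $\gamma=0$, the sum is $\ell_s/c\le1$. For $\gamma>0$, it telescopes to

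$$
\frac{\prod_{t<s}(1+\gamma q_{ts})-1}{\theta^c-1}\ \le\ \frac{e^{\gamma c}-1}{\theta^c-1}\ \le\ \frac{e^{\gamma c}}{\theta^c}=\delta,
$$

where the second inequality uses $e^\gamma\le\theta$.

For $t=T,\dots,1$, define $w_t=\big(R_t-\sum_{s>t}k_{ts}w_s\big)^+$, and let $U=\{t:w_t>0\}$. Then $R_t\le w_t+\sum_{s>t}k_{ts}w_s$, with equality for $t\in U$. Summing over $t$ gives

$$
\sum_tR_t\le(1+\delta)\sum_sw_s. \tag{7}
$$

Let $v_t=\Pr[N_t<c]$. Listing the current rentals from newest to oldest shows that

$$
h(N_s)=\sum_{t<s}I_{ts}\prod_{t<u<s}\theta^{I_{us}}.
$$

Take expectations, using (4) for the product and (3) for $I_{ts}$. Markov's inequality then gives

$$
1-v_s\ \le\ \frac{\mathbb E[h(N_s)]}{h(c)}\ \le\sum_{t\in U,\ t<s}k_{ts}v_t .
$$

By (3), the expected revenue is $(1-\gamma)\sum_{t\in U}v_tR_t$. Finally,

$$
\sum_{t\in U}v_tR_t=\sum_{t\in U}v_t\Big(w_t+\sum_{s>t}k_{ts}w_s\Big)
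=\sum_sw_s\Big(v_s+\sum_{t\in U,\ t<s}k_{ts}v_t\Big)\ \ge\ \sum_sw_s .
$$

Together with (7), this proves the theorem. ∎

## References

- **[A]** S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *SIAM Journal on Computing* 43(2):930–972, 2014.
- **[ANN1]** M. R. Aminian, R. Niazadeh, P. Nuti. Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. arXiv:2603.21532, 2026.
- **[ANN2]** M. R. Aminian, R. Niazadeh, P. Nuti. Optimal Bayesian online allocation of reusable resources. 2026. As cited in arXiv:2608.18130.
- **[BBFNS]** A. Bar-Noy, R. Bar-Yehuda, A. Freund, J. Naor, B. Schieber. A unified approach to approximating resource allocation and scheduling. *Journal of the ACM* 48(5), 2001.
- **[BM]** J. Baek, W. Ma. Bifurcating constraints to improve approximation ratios for network revenue management with reusable resources. *Operations Research* 70(4):2226–2236, 2022.
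- **[DSSX]** J. P. Dickerson, K. A. Sankararaman, A. Srinivasan, P. Xu. Allocation problems in ride-sharing platforms: Online matching with offline reusable resources. *AAAI*, 2018. arXiv:1711.08345.
- **[FNS]** Y. Feng, R. Niazadeh, A. Saberi. Near-optimal Bayesian online assortment of reusable resources. *Operations Research*, 2024. arXiv:2512.06997.
- **[GIU]** V. Goyal, G. Iyengar, R. Udwani. Asymptotically optimal competitive ratio for online allocation of reusable resources. *Operations Research*, 2025. arXiv:2002.02430. See also arXiv:2010.03983.
- **[GLS]** M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
- **[HKS]** M. T. Hajiaghayi, R. Kleinberg, T. Sandholm. Automated online mechanism design and prophet inequalities. *AAAI*, 2007.
- **[RST]** P. Rusmevichientong, M. Sumida, H. Topaloglu. Dynamic assortment optimization for reusable products with random usage durations. *Management Science* 66(7), 2020.
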